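\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\x}{\times}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\pr}{\mathrm{pr}}
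\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Killing spinor equation of special type for arbitrary holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C27; Secondary 53C25, 53C29, 81T30}
\keywords{Connections with torsion, Killing spinor equation, $4$-form flux}

\begin{abstract}
We study the Killing spinor equation of special type on almost Hermitian $6$-manifolds and on $\G_2$-manifolds. The flux is a non-zero multiple of the fundamental $4$-form, and the $3$-form is $B$ times the characteristic torsion. Puhle proved a rigidity theorem for this equation on certain non-abelian classes of structures with parallel torsion, assuming $B\neq-7$ in dimension $7$. We determine all solutions, for every structure with parallel torsion and every $B$. In dimension $6$ rigidity always holds. In dimension $7$ there are exactly two exceptional families, both with $B=-7$. We also show that on compact manifolds rigidity holds without parallel torsion if and only if $B=1$.
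\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:1}\noindent
Metric connections with skew-symmetric torsion entered string theory through Strominger's equations \cite{Str86}. Friedrich and Ivanov \cite{FI02} linked them to non-integrable $\G$-structures by means of the characteristic connection $\nabla^c$ and its torsion form $T^c$. Supergravity models with flux involve a $4$-form $F$ besides the $3$-form $T$, and their Killing spinor equation reads
\[
\nabla^g_X\Psi+\tfrac14(X\hk T)\cdot\Psi+p\,(X\hk F)\cdot\Psi+q\,(X\wedge F)\cdot\Psi=0 .
\]
Agricola and Friedrich \cite{AF03} singled out the coupling $4p=(n-4)q$, for which $F$ drops out of the associated Dirac operator. For this coupling the equation is said to be \emph{of special type}.

Puhle \cite{Puh08} investigated it for $T=B\cdot T^c$ and for $F$ a non-zero multiple of the fundamental $4$-form. His main results \cite[Thm.~6.1, Thm.~7.1]{Puh08} state that the equation is rigid: a solution forces $T=T^c$, is $\nabla^c$-parallel, and lies in a distinguished eigenbundle of $F$. He assumes $\nabla^cT^c=0$ and one of the following:
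\begin{itemize}
\item $M^6$ is almost Hermitian, and the holonomy of $\nabla^c$ is contained in a connected non-abelian subgroup of $\U(3)$ that fixes $T^c\neq0$.
\item $M^7$ is a cocalibrated $\G_2$-manifold that is not nearly parallel, the holonomy algebra of $\nabla^c$ is a proper non-abelian subalgebra of $\g_2$, and $B\neq-7$.
\end{itemize}
His proofs run through the lists of Schoemann \cite{Sch07} and Friedrich \cite{Fri07}, with a separate matrix computation for each class. Moroianu and Semmelmann \cite{MS25} have since extended Friedrich's list. Their classification sets aside the naturally reductive spaces, so it does not reduce the remaining problem to a list of torsion forms.

Here we solve the equation on \emph{all} almost Hermitian $6$-manifolds and \emph{all} $\G_2$-manifolds with parallel characteristic torsion, for every $B$. No condition on the holonomy, the isotropy of $T^c$ or the type of the structure is needed. Rigidity holds without exception in dimension $6$ (Theorem \ref{thm:6}). In dimension $7$ it fails for exactly two families (Theorem \ref{thm:7}). Both have $B=-7$, and they consist of nearly parallel structures with a second Killing spinor and of $3$-$(\alpha,\delta)$-Sasaki manifolds with $\delta=8\alpha$. We then ask whether the last hypothesis, $\nabla^cT^c=0$, can be removed as well. On compact manifolds it can if $B=1$, while for every $B\neq1$ rigidity fails on a compact manifold in each of the two dimensions (Theorem \ref{thm:np}).

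Sections \ref{sec:2} and \ref{sec:3} fix the equation and the algebraic models. Section \ref{sec:4} reduces the problem to linear algebra without using any classification of torsion forms. The three theorems are proved in Sections \ref{sec:5}--\ref{sec:7} and summarized in Section \ref{sec:8}.

\section{Setup}\label{sec:2}\noindent
Throughout, $M^n$ is connected. It is either an almost Hermitian spin manifold $(M^6,g,J)$ with K\"ahler form $\Omega=g(J\cdot,\cdot)$, or a $\G_2$-manifold $(M^7,g,\omega^3)$. We assume that the characteristic connection $\nabla^c=\nabla^g+\frac12T^c$ exists. Put $F_0=\ast\Omega$ or $F_0=\ast\omega^3$ respectively, and
\[
F=A\cdot F_0,\qquad T=B\cdot T^c,\qquad s:=\frac{B-1}{4},\qquad A,B\in\R,\quad A\neq0 .
\]
The equation of special type is $\nabla^0\Psi=0$, where
\[
\nabla^0_X=\nabla^c_X+\Lambda_X,\qquad \Lambda_X=s\,(X\hk T^c)+A\,S_X,\qquad S_X=\frac{n-4}{4}\,(X\hk F_0)+X\wedge F_0 .
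\]
In both dimensions the complex spinor bundle is the complexification of a real Clifford module $\Sigma$ of rank $8$, and $\nabla^0$ is real. It therefore suffices to consider real spinors.

Let $\Sigma^0\subset\Sigma$ be the subbundle on which $F_0$ acts by $-3$ for $n=6$ and by $-7$ for $n=7$. It has rank $2$ and $1$ respectively, and $F_0$ is the identity on its orthogonal complement. Denote the orthogonal projection onto $\Sigma^0$ by $\pi$. From $2\,X\hk F_0=F_0X-XF_0$ and $2\,X\wedge F_0=F_0X+XF_0$ we get
\begin{equation}\label{eq:S}
S_X=X-X\pi-3\,\pi X\quad(n=6),\qquad S_X=X-X\pi-7\,\pi X\quad(n=7).
\end{equation}
As $\pi X\pi=0$, the operator $S_X$ annihilates $\Sigma^0$. So if $T=T^c$, every $\nabla^c$-parallel section of $\Sigma^0$ solves $\nabla^0\Psi=0$. The question is whether there are any other solutions.

\section{Special geometries}\label{sec:3}\noindent
We use the description of spinors as pairs consisting of a scalar and a vector (cf.~\cite{FKMS97,ACFH15}). In both dimensions, the formulas for $\Lambda_X$ below follow by expanding $X\hk T^c=-\frac12(X\cdot T^c+T^c\cdot X)$.

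\subsection{$\G_2$-structures}
In an adapted frame
\[
\omega^3=e_{127}+e_{135}-e_{146}-e_{236}-e_{245}+e_{347}+e_{567},\qquad \la X\x Y,Z\ra=\omega^3(X,Y,Z).
\]
The bundle $\Sigma^0$ is spanned by a $\nabla^c$-parallel unit spinor $\psi$ with $\omega^3\cdot\psi=-7\psi$. Write $(u,Z)$ for $u\psi+Z\cdot\psi$, where $u\in\R$ and $Z\in TM$. Then
\[
X\cdot(u,Z)=(-\la X,Z\ra,\,uX+X\x Z),\qquad S_X(u,Z)=(6\la X,Z\ra,\,X\x Z).
\]
Clifford multiplication identifies $3$-forms with traceless symmetric endomorphisms of $\Sigma$. Thus $T^c$ is encoded by a vector $w$ and a symmetric endomorphism $\tau$ of $TM$:
\[
T^c\cdot(u,Z)=(-mu-2\la w,Z\ra,\ -2uw-2\tau Z+mZ),\qquad m:=\tfrac13\tr\tau .
\]
The components of $(u',Z')=\Lambda_X(u,Z)$ are
\begin{equation}\label{eq:L7}
\begin{split}
u'&=\la X,\,6AZ-s(\tau Z+w\x Z)\ra,\\
Z'&=su\,(\tau X+X\x w)+s\big(\la w,Z\ra X-\la X,Z\ra w+X\x\tau Z+\tau(X\x Z)\big)+(A-sm)\,X\x Z .
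\end{split}
\end{equation}
If $w=0$, the Clifford identity $[X\hk T^c,Y]=2\,T^c(X,Y)$ gives
\begin{equation}\label{eq:T7}
2\,T^c(X,Y,Z)=\omega^3(\tau X,Y,Z)+\omega^3(X,\tau Y,Z)+\omega^3(X,Y,\tau Z)-m\,\omega^3(X,Y,Z).
\end{equation}
Finally, for orthonormal $X,Y$ we have
\begin{equation}\label{eq:comm}
X\x(Y\x Z)-Y\x(X\x Z)=\begin{cases}(X\x Y)\x Z,& Z\in\mathrm{span}(X,Y,X\x Y),\\ -2\,(X\x Y)\x Z,& Z\perp X,\,Y,\,X\x Y.\end{cases}
\end{equation}

\subsection{Almost Hermitian structures}
Restrict the previous model to $e_7^\perp=\C^3$, and let $i$ act on spinors as $e_7$. After choosing a unit spinor $\psi\in\Sigma^0$ at a point, spinors are pairs $(u,Z)\in\C\oplus\C^3$, and $\Sigma^0=\C\oplus0$. Let $h(X,Y)=\sum x_k\bar y_k$, and define the cross product by $h(Z,X\x Y)=\det(X,Y,Z)$. It is antilinear in both arguments and satisfies $(X\x Y)\x Z=h(X,Z)Y-h(Y,Z)X$. Then
\[
X\cdot(u,Z)=(-h(X,Z),\,\bar uX+X\x Z),\qquad S_X(u,Z)=(2h(X,Z),\,X\x Z).
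\]
Now $3$-forms correspond to antilinear symmetric endomorphisms of $\Sigma$. Hence
\[
T^c\cdot(u,Z)=-2\,(\bar\nu\bar u+h(w,Z),\ \bar uw+\tau Z),
\]
where $\nu\in\C$, $w\in\C^3$, and $\tau$ is antilinear with $h(\tau X,Y)=h(\tau Y,X)$. Since $\tau$ anticommutes with $i$, its spectrum on any invariant complex subspace is symmetric about $0$. Put
\[
\Theta X:=\nu X+\tau X+X\x w .
\]
The three summands are the linear, the antilinear symmetric and the antilinear skew part of $\Theta$. So $\Theta=0$ only if $T^c=0$. The components of $(u',Z')=\Lambda_X(u,Z)$ are
\begin{equation}\label{eq:L6}
\begin{split}
u'&=su\,\big(h(w,X)-h(X,w)\big)-s\bar\nu\,h(Z,X)+h\big(X,\,2AZ-s(\tau Z+w\x Z)\big),\\
Z'&=su\,\Theta X+s\big(h(Z,w)X-h(Z,X)w+X\x\tau Z+\tau(X\x Z)\big)+A\,X\x Z .
\end{split}
\end{equation}
The $2$-form of the endomorphism $X\mapsto y\x X$ sends $(1,0)$ to $(0,2y)$, whereas $\un(3)$ preserves $\Sigma^0$. It follows that
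\begin{equation}\label{eq:T6}
\text{the antilinear part of }X\mapsto T^c(Y,X)\text{ is }X\mapsto\tfrac12\,\Theta Y\x X .
\end{equation}

\subsection{Parallel torsion}
Suppose $\nabla^cT^c=0$, and let $\h$ be the holonomy algebra of $\nabla^c$. The curvature $R^c$ is then pair symmetric, so $R^c\in S^2\h$. Moreover (see \cite{FI02})
\begin{equation}\label{eq:bianchi}
\mathop{\mathfrak S}_{X,Y,Z}\la R^c(X,Y)Z,V\ra=\mathop{\mathfrak S}_{X,Y,Z}\la T^c(X,Y),T^c(Z,V)\ra=:\sigma^{T^c}(X,Y,Z,V).
\end{equation}

\begin{lem}\label{lem:adm}
Assume $\nabla^cT^c=0$.
\begin{enumerate}
\item If $n=6$, then $\tau w=-\nu w$.
\item If $n=7$, then $\tau w=0$. If moreover $w=0$, and $\xi\neq0$ is a local $\nabla^c$-parallel vector field with $\tau\xi=x\xi$, then $x\in\{0,m\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $R^c=\sum r_a\,\beta_a\otimes\beta_a$ with $\beta_a\in\h$. By \eqref{eq:bianchi}, $\sigma^{T^c}$ is a multiple of $\sum r_a\,\beta_a\wedge\beta_a$. In the Clifford algebra $\beta_a^2=\beta_a\wedge\beta_a-|\beta_a|^2$ and $(T^c)^2=|T^c|^2-2\sigma^{T^c}$. So $(T^c)^2$ is a scalar plus a multiple of $\sum r_a\beta_a^2$. Therefore it preserves $\Sigma^0$ and acts by one and the same scalar on all local $\nabla^c$-parallel spinors.

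The second component of $(T^c)^2(1,0)$ is $4(\nu w+\tau w)$ for $n=6$ and $4\tau w$ for $n=7$. For the last claim compare $(1,0)$ and $(0,\xi)$, which gives $m^2=(m-2x)^2$.
\end{proof}

\section{Techniques}\label{sec:4}\noindent
In this section $\nabla^cT^c=0$, and $\Psi\neq0$ is a $\nabla^0$-parallel spinor field on an open ball in $M$. Since $\Lambda$ is $\nabla^c$-parallel, the curvature of $\nabla^0$ is $R^c+Q$ with
\[
Q(X,Y):=\Lambda_{T^c(X,Y)}+[\Lambda_X,\Lambda_Y].
\]
Thus $(R^c+Q)\Psi=0$. From now on ``parallel'' refers to $\nabla^c$ unless stated otherwise.

Let $\W\subset\Sigma$ be the smallest parallel subbundle containing $\Psi$, and put
\[
U:=\{Z:(0,Z)\in\W\}.
\]
The subbundle $\{\chi\in\W:\Lambda_X\chi\in\W\text{ for all }X\}$ is parallel. It contains $\Psi$, because $\Lambda_X\Psi=-\nabla^c_X\Psi$. Hence
\[
\Lambda_X\W\subset\W\quad\text{for all }X .
\]

\subsection{Reduction to a parallel curvature tensor}
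Let $\K(\h)\subset S^2\h$ be the space of algebraic Riemannian curvature tensors with values in $\h$, and let $\kk$ be the span of their values. We need two classical facts (see \cite[Ch.~10]{Bes87}, \cite{Sal89}).
\begin{itemize}
\item $\kk$ is an ideal of $\h$. There are splittings $\R^n=V_0\oplus\dots\oplus V_r$, $\kk=\kk_1\oplus\dots\oplus\kk_r$ and $\K(\h)=\bigoplus\K(\kk_i)$. Here $\kk_i$ acts trivially on $V_j$ for $j\neq i$, and acts on $V_i$ as the holonomy algebra of an irreducible Riemannian manifold.
\item For $\lf=\su(2),\su(3),\g_2$ the module $\K(\lf)$ consists of Ricci-flat tensors and is absolutely irreducible, of dimension $5$, $27$, $77$ respectively. If $\h\subset\g_2$, then $\kk$ is zero or one of these three algebras.
\end{itemize}
The splitting of $R^c$ with which the next proof begins is taken from Cleyton and Swann \cite{CS04}. The Clifford contraction of the curvature is used as in \cite{FI02,Puh08}.

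\begin{prop}\label{prop:red}
If $n=6$, assume that $T^c\neq0$ and that $\pi\Psi$ has no zeros. Then, in both dimensions, there is a parallel tensor $\bar R\in S^2\h$ such that $\bar R(X,Y)+Q(X,Y)$ vanishes on $\W$ for all $X,Y$.
\end{prop}
\begin{proof}
We work in frames of the holonomy bundle, where parallel tensors are constant and $\h$-invariant. Write $R^c=R_0+R_1$ with $R_1\in\K(\h)$ and $R_0\perp\K(\h)$. By \eqref{eq:bianchi}, $R_0$ is determined by $T^c$, so it is parallel.

We first find a parallel $\bar R\in S^2\h$ such that $W:=R^c-\bar R$ is a Ricci-flat element of $\K(\h)$. For $n=7$ take $\bar R=R_0$.

Let $n=6$. The spaces $V_i$ are complex, and each $\kk_i$ is one of $\un(1),\su(2),\un(2),\su(3)$. Indeed, the remaining candidates $\un(3)$ and $\un(1)\oplus\so(3)$ contain $J$, which annihilates no non-zero $3$-form. Let $\Ric_1$ be the Ricci tensor of $R_1$. Clifford contraction of $(R_1+R_0+Q)\Psi=0$ yields
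\begin{equation}\label{eq:ric}
\Ric_1(X)\cdot\Psi=\mathcal A(X)\Psi
\end{equation}
with a parallel $\mathrm{End}(\Sigma)$-valued $1$-form $\mathcal A$.

We claim that $\Ric_1$ is a scalar $\lambda_i$ on each $V_i$. Only $\kk_i=\un(2)$ needs an argument. The element $-1$ of $\SU(2)\subset\U(V_i)$ splits $\Psi$ into an even part $\Psi^+$ and an odd part. The even part is $\SU(2)$-invariant, and it is non-zero because $\pi\Psi^+=\pi\Psi$. For $X\in V_i$ both $\Ric_1(X)$ and $\mathcal A(X)$ reverse parity, so \eqref{eq:ric} holds with $\Psi^+$ in place of $\Psi$. Hence $X\mapsto\Ric_1(X)\cdot\Psi^+$ is $\SU(2)$-equivariant on $V_i$. The symmetric map $\Ric_1|_{V_i}$ therefore commutes with $\SU(2)$ and is a scalar.

Fix a unit vector $X\in V_i$. By \eqref{eq:ric}, $\lambda_i$ is an eigenvalue of the constant matrix $-X\cdot\mathcal A(X)$. Being continuous, $\lambda_i$ is constant. For each factor $\un(1)$ or $\un(2)$ add to $R_0$ the tensor of constant holomorphic sectional curvature on $V_i$ with Einstein constant $\lambda_i$. This defines $\bar R$.

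In both dimensions $W$ now lies in $\K(\lf)$ for a subalgebra $\lf\subset\h$ that is $0$, $\su(2)$, $\su(3)$ or $\g_2$. Put $P=\bar R+Q$. The map
\[
\K(\lf)\to\mathrm{End}(\Sigma),\qquad R\mapsto\sum_{j,k}P(e_j,e_k)^t\,R(e_j,e_k)
\]
is $\lf$-equivariant. For $\lf=\su(2),\su(3),\g_2$ the irreducible summands of the complexification of $\Sigma\otimes\Sigma$ have dimension at most $3$, $8$, $27$ respectively. So the map is zero. Since $P\Psi=-W\Psi$, we obtain $\sum|P(e_j,e_k)\Psi|^2=0$. Thus $\Psi$ is a section of the parallel subbundle $\ker P$, and $\W\subset\ker P$.
\end{proof}

\subsection{Algebraic constraints}
For $\chi=(u,Z)$ define a vector $\eta(\chi)$ and an endomorphism $D_\chi$ of $TM$ by
\[
\eta(\chi):=uZ,\qquad D_\chi X:=u'Z+uZ',\quad\text{where }(u',Z')=\Lambda_X\chi .
\]
The connection $\nabla^0$ is not metric. With $d_6=2$ and $d_7=6$ we have
\begin{equation}\label{eq:eta}
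\la\Lambda_X\chi,\chi\ra=d_nA\,\la X,\eta(\chi)\ra .
\end{equation}
In particular $\eta$ does not depend on the choice of $\psi$. The following constraints come mostly from this defect.

\begin{lem}\label{lem:con}
Under the assumptions of Proposition \ref{prop:red} the following hold.
\begin{enumerate}
\item If $n=6$, then $Q(X,Y)=Q(JX,JY)$ on $\W$. If $n=7$, then in every adapted frame $Q_7:=Q(e_1,e_2)+Q(e_3,e_4)+Q(e_5,e_6)$ vanishes on $\W$.
\item $\la D_\chi X,Y\ra-\la D_\chi Y,X\ra=T^c(\eta(\chi),X,Y)$ for all $\chi\in\W$.
\item $\sum_a\eta(\chi_a)=0$ for every orthonormal basis $(\chi_a)$ of $\W$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) holds because $\bar R$ vanishes on $2$-forms orthogonal to $\h$.

(2) As $\bar R(X,Y)$ is skew, $\la Q(X,Y)\chi,\chi\ra=0$ on $\W$. Polarizing \eqref{eq:eta} gives
\[
\la\Lambda_X\Lambda_Y\chi,\chi\ra=d_nA\la X,D_\chi Y\ra-\la\Lambda_X\chi,\Lambda_Y\chi\ra .
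\]
Antisymmetrize in $X,Y$ and add $\la\Lambda_{T^c(X,Y)}\chi,\chi\ra$.

(3) Put $\zeta=\sum\eta(\chi_a)$, so that $\tr(\Lambda_X|_\W)=d_nA\la X,\zeta\ra$. Both $Q(X,Y)|_\W$ and $[\Lambda_X,\Lambda_Y]|_\W$ are traceless. Hence $\zeta\hk T^c=0$ and $\Lambda_\zeta=A\,S_\zeta$. Now $S_\zeta$ kills $\Sigma^0$ and induces a skew map on $\Sigma/\Sigma^0$, so its spectrum is purely imaginary. Its trace on the real invariant subspace $\W$ is therefore zero, which means $|\zeta|^2=0$.
\end{proof}

\section{Almost Hermitian structures}\label{sec:5}

\begin{thm}\label{thm:6}
Let $(M^6,g,J)$ be an almost Hermitian spin manifold with parallel characteristic torsion, $F=A\cdot\ast\Omega\neq0$ and $T=B\cdot T^c$. A spinor field $\Psi\neq0$ is $\nabla^0$-parallel if and only if both of the following hold:
\begin{enumerate}
\item $\nabla^c\Psi=0$ and $\ast\Omega\cdot\Psi=-3\,\Psi$.
\item $T=T^c$.
\end{enumerate}
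\end{thm}
\noindent
Sufficiency was noted in Section \ref{sec:2}. For necessity it is enough to show that $\Psi$ is a section of $\Sigma^0$ and that $sT^c=0$.

Suppose first that $T^c=0$. The first component of $Q(X,Y)(u,Z)$ is then $4A^2\det(X,Y,Z)$. It changes sign when $(X,Y)$ is replaced by $(iX,iY)$, whereas $R^c(X,Y)$ does not change. So $(R^c+Q)\Psi=0$ forces $Z=0$.

Now let $T^c\neq0$. We restrict $\Psi$ to a ball on which $\pi\Psi$ either vanishes identically or has no zeros. The union of such balls is dense, so it suffices to treat them. We distinguish three cases according to the rank of $\pi\W$.

\subsection{Rank zero}
Here $\W=0\oplus U$ with $U\neq0$. We use only the invariance of $\W$ and Lemma \ref{lem:adm}. Let $0\neq Z\in U$. The condition $u'=0$ in \eqref{eq:L6} gives
\[
s\nu=0,\qquad s(\tau Z+w\x Z)=2AZ .
\]
So $s\neq0$, $\nu=0$ and $\tau w=0$. Pairing the second equation with $w$ shows that $h(U,w)=0$. In particular $h(Z',w)=0$ for all $X$, which reads
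\[
(s\tau Z+AZ)\x w=s|w|^2Z .
\]
Substituting $s\tau Z=2AZ-s\,w\x Z$ we get $3A\,Z\x w=2s|w|^2Z$. As $Z\x w\perp Z$, it follows that $w=0$.

Now $s\tau=2A$ on $U$, and $Z'=(s\tau+3A)(X\x Z)\in U$. The vectors $X\x Z$ fill the $\tau$-invariant complex plane $(\C Z)^\perp$. On this plane, therefore, $(s\tau-2A)(s\tau+3A)=0$. But no non-empty subset of $\{2A,-3A\}$ is symmetric about $0$. So this case does not occur.

\medskip
In the other two cases Lemma \ref{lem:con} applies. Let $\chi=(u,Z)\in\W$ and $\eta=uZ$. By \eqref{eq:L6} the antilinear part of $D_\chi$ is the sum of the symmetric map $X\mapsto su^2\tau X-s\bar\nu h(Z,X)Z$ and the skew map
\[
X\mapsto X\x\big(s(\bar u^2w+\tau\eta+\eta\x w)+A\bar uZ\big).
\]
Here we used $h(w,X)\eta-h(\eta,X)w=X\x(\eta\x w)$. Define the antilinear map $N$ by $NY:=B(\tau Y+Y\x w)$. Then Lemma \ref{lem:con}(2) and \eqref{eq:T6} give
\begin{equation}\label{eq:quad}
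\nu\,uZ+N(uZ)+4s\,\bar u^2w+4A\,\bar uZ=0\qquad\text{for all }(u,Z)\in\W .
\end{equation}

\subsection{Rank one}
Let $(u_0,Z_0)$ be a unit vector of $\W$ orthogonal to $0\oplus U$. Lemma \ref{lem:con}(3) gives $u_0Z_0=0$, so $Z_0=0$. For a suitable choice of $\psi$ we thus have $\W=\R\oplus U$. From $\Lambda_X(1,0)\in\W$ we get $sw=0$ and $s\Theta(\C^3)\subset U$. By Lemma \ref{lem:con}(2) the map $D_{(1,0)}=s\Theta$ is symmetric, so $s\nu$ is real. If $U=0$, then $sT^c=0$ and we are done.

Suppose $U\neq0$. For $Z\in U$ the first component of $\Lambda_X(0,Z)$ has to be real for all $X$. This means that $s\tau=\lambda$ on $U$, where $\lambda:=2A+s\nu$. Since $s\nu+s\tau$ has image in $U$, the spectrum of $s\tau$ lies in $\{\lambda,\,2A-\lambda\}$. It contains $\lambda$ and is symmetric. Hence $\lambda=0$, and then $s\tau=0$. So
\[
s\nu=-2A,\qquad \tau=0,\qquad w=0,\qquad U=\C^3 .
\]
Equation \eqref{eq:quad} gives $\nu=-4A$. Consequently $T^c(X,Y)=-2A\,X\x Y$, and on $\W$
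\[
\Lambda_X(u,Z)=(4A\la X,Z\ra,\ -2AuX+A\,X\x Z).
\]
In the standard basis $(\eps_1,\eps_2,\eps_3)$ of $\C^3$ we find
\[
Q(\eps_1,\eps_2)(0,\eps_1)=(0,7A^2\eps_2),\qquad Q(i\eps_1,i\eps_2)(0,\eps_1)=(0,3A^2\eps_2).
\]
This contradicts Lemma \ref{lem:con}(1).

\subsection{Rank two}
Let $\W'$ be the orthogonal complement of $0\oplus U$ in $\W$. Choose an orthonormal basis $(u_1,Z_1),(u_2,Z_2)$ of $\W'$ with $u_1\perp u_2$, and choose $\psi$ so that $u_1$ is real and $u_2$ is imaginary. Lemma \ref{lem:con}(3) says that $u_1Z_1+u_2Z_2=0$. So $Z_a=b_au_a\xi$ for a unit vector $\xi$ and real numbers $b_1,b_2$ that are both positive or both zero. In other words
\[
\W'=\{(u,(\beta u+\beta'\bar u)\,\xi):u\in\C\},\qquad\text{with }\beta>|\beta'|\text{ or }\beta=\beta'=0 .
\]
Insert these spinors into \eqref{eq:quad} and compare the coefficients of $u^2$, $|u|^2$ and $\bar u^2$:
\[
\beta\nu=0,\qquad \beta'(\nu\xi+N\xi)+4A\beta\,\xi=0,\qquad \beta N\xi+4sw+4A\beta'\xi=0 .
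\]
Suppose $\beta>|\beta'|$. Then $\nu=0$, $\beta'\neq0$, and
\[
N\xi=-\frac{4A\beta}{\beta'}\,\xi\neq0,\qquad sw=\frac{A(\beta^2-\beta'^2)}{\beta'}\,\xi\neq0 .
\]
Thus $w$ is a non-zero multiple of $\xi$. Lemma \ref{lem:adm} gives $\tau\xi=0$, so $N\xi=0$, a contradiction.

Therefore $\W=\C\oplus U$ and $sw=0$. The part of \eqref{eq:quad} that is antilinear in $u$ shows that $N=-4A$ on $U$. As $N$ is antilinear, $U$ contains no complex line. On the other hand $\Lambda_X(u,0)\in\W$ gives $su\,\Theta X\in U$ for all $u\in\C$. So $sT^c=0$ and $\Lambda=A\,S$. If $U$ contained some $Z\neq0$, it would contain the complex plane $\{X\x Z\}$. Hence $U=0$, and Theorem \ref{thm:6} is proved.\qed

\section{$\G_2$-structures}\label{sec:6}\noindent
For an associative subbundle $E\subset TM$ of rank $3$, let $\mathrm{vol}_E$ be the restriction of $\omega^3$ to $E$, extended by zero.

\begin{thm}\label{thm:7}
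Let $(M^7,g,\omega^3)$ be a $\G_2$-manifold with parallel characteristic torsion, $F=A\cdot\ast\omega^3\neq0$ and $T=B\cdot T^c$. A spinor field $\Psi\neq0$ is $\nabla^0$-parallel if and only if one of the following holds:
\begin{enumerate}
\item $T=T^c$, and $\Psi$ is a constant multiple of $\psi$.
\item $B=-7$ and $T^c=-A\,\omega^3$. The spinor field is orthogonal to $\psi$ and satisfies $\nabla^g_X\Psi=\frac{3A}{4}\,X\cdot\Psi$.
\item $B=-7$ and $T^c=-\frac A2(\omega^3+3\,\mathrm{vol}_E)$ for an associative subbundle $E$. The spinor field is $\Psi=Z\cdot\psi$, where $Z$ is a section of $E$ with
\[
\nabla^c_XZ+3A\,\pr_E(X\x Z)=0 .
\]
\end{enumerate}
The connection on $E$ in \textup{(3)} is always flat. If $M^7$ is simply connected, the space of solutions in this case has dimension exactly three.
\end{thm}

\begin{rmk}
In case (2) the structure is nearly parallel, and these solutions were found in \cite[\S7.1]{Puh08}. They exist, for instance, on simply connected Einstein--Sasakian manifolds. The parameters of case (3) appear in \cite[\S7.4]{Puh08} as a necessary condition for the holonomy algebras treated there, and existence is not decided.
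\end{rmk}

\begin{exa}
Every $7$-dimensional $3$-$(\alpha,\delta)$-Sasaki manifold has a canonical $\G_2$-structure with parallel torsion
\[
T^c=2\alpha\,\omega^3+2(\delta-5\alpha)\,\mathrm{vol}_E ,
\]
where $E$ is spanned by the Reeb fields \cite[\S4.5]{AD20}. This is case (3) precisely when $\delta=8\alpha$ and $A=-4\alpha$. Rescaling $E$ and $E^\perp$ in any compact $3$-Sasakian $7$-manifold gives compact examples.

Conversely, in case (3) an oriented orthonormal triple of local solutions satisfies
\[
d\xi_i=-\tfrac A2(\xi_i\hk\omega^3)|_{E^\perp}+4A\,\xi_j\wedge\xi_k .
\]
These are the structure equations of such a manifold, with $\alpha=-A/4$ and $\delta=-2A$. Recovering the Reeb fields from a flat connection on $E$ is an idea from \cite{MS25}.
\end{exa}

We first prove necessity on a ball. The three cases are distinguished by $s$ and the parallel form $T^c$, so the same one then holds on all of $M$. If $(u_0,Z_0)\in\W$ is orthogonal to $0\oplus U$ and $u_0\neq0$, then $Z_0=0$ by Lemma \ref{lem:con}(3). So either $\W=0\oplus U$ or $\W=\R\oplus U$. Put $k=\dim U$.

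\subsection{The case $\W=\R\oplus U$}
Apply Lemma \ref{lem:con}(2) to $(1,0)$. The map $X\mapsto s(\tau X+X\x w)$ is symmetric, so $sw=0$. By invariance its image lies in $U$. If $U=0$, then $sT^c=0$ and we are in case (1). We show that $U\neq0$ is impossible.

Apply Lemma \ref{lem:con}(2) to $(0,Z)$ with $Z\in U$. The map $X\mapsto\la X,6AZ-s\tau Z\ra Z$ is symmetric, so every non-zero $Z\in U$ is an eigenvector of $s\tau$. Hence $s\tau=\mu\,\pr_U$ for some $\mu\in\R$. With $\ell:=A+\mu-k\mu/3$, formula \eqref{eq:L7} becomes
\[
\Lambda_X(u,Z)=\big((6A-\mu)\la X,Z\ra,\ u\,s\tau X+(s\tau+\ell)(X\x Z)\big)\qquad\text{on }\W .
\]
Let $X,Y$ be eigenvectors of $s\tau$ with eigenvalues $x,y$. Lemma \ref{lem:con}(2) for $(1,Z)$ gives
\begin{equation}\label{eq:bil}
T^c(Z,X,Y)=-(x+y+2\ell)\,\omega^3(Z,X,Y),\qquad Z\in U .
\end{equation}

\emph{Let $k=7$.} Put $\kappa=\mu+\ell=A-\mu/3$, so that $T^c=-2\kappa\,\omega^3$. By \eqref{eq:comm} the second component of $Q_7(0,e_5)$ is
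\[
\big(-6\kappa^2-3\kappa^2-\mu(6A-\mu)\big)\,e_6=-9A^2e_6\neq0 .
\]
This contradicts Lemma \ref{lem:con}(1).

\emph{Let $0<k<7$.} The vectors $X\x Z$ fill $Z^\perp\supset U^\perp$, so invariance forces $\ell=0$, that is, $(k-3)\mu=3A$. In particular $\mu\neq0$, $s\neq0$ and $w=0$. By \eqref{eq:T7},
\[
2s\,T^c(Z,X,Y)=(x+y-A)\,\omega^3(Z,X,Y).
\]
Comparison with \eqref{eq:bil} shows that $(2s+1)(x+y)=A$ whenever $\omega^3(Z,X,Y)\neq0$. So $x+y$ takes a single value on such triples, and this value is not zero. Choosing $X\in U^\perp$, we see that it is $\mu$.

Thus $\omega^3$ vanishes on $U$, and $Z\x\cdot$ interchanges $U\cap Z^\perp$ with $U^\perp$. Therefore $k=4$, $U$ is coassociative, $\mu=3A$ and $s=-1/3$. In an adapted frame with $U^\perp=\mathrm{span}(e_5,e_6,e_7)$ we get
\[
T^c=-\mu\,(\omega^3-3e_{567}),\qquad \Lambda_X(u,Z)=\mu\,\big(\la X,Z\ra,\ \pr_U(uX+X\x Z)\big).
\]
Hence $T^c(e_1,e_2)+T^c(e_3,e_4)+T^c(e_5,e_6)=0$. The three commutators in $Q_7$ send $(0,e_1)$ to $(0,-\mu^2e_2)$, to $0$, and to $(0,-2\mu^2e_2)$. Again $Q_7\neq0$ on $\W$, a contradiction.

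\subsection{The case $\W=0\oplus U$}
The condition $u'=0$ in \eqref{eq:L7} gives $s(\tau Z+w\x Z)=6AZ$ on $U$, so $s\neq0$. Since $\tau w=0$, we have $U\perp w$. The condition $\la Z',w\ra=0$ reads
\[
(s\tau Z+(A-sm)Z)\x w=s|w|^2Z,\qquad\text{that is,}\qquad(7A-sm)\,Z\x w=2s|w|^2Z .
\]
So $w=0$ and $s\tau=6A$ on $U$.

Put $c:=sm-13A$. Then $Z'=(s\tau-6A-c)(X\x Z)$, and this has to lie in $U$. It follows that $s\tau=6A+c$ on $U^\perp$. Taking the trace of $s\tau$, we arrive at
\begin{equation}\label{eq:c}
(k-4)\,c=3A,\qquad \Lambda_X(0,Z)=(0,\,-c\,\pr_U(X\x Z)).
\end{equation}
In particular $k\neq4$ and $|c|\le3|A|$. So neither $6A$ nor $6A+c$ equals $0$ or $sm=13A+c$. By Lemma \ref{lem:adm}(2), neither $U$ nor $U^\perp$ has a non-zero parallel section. Both bundles are parallel, so there is no non-zero parallel vector field at all.

A parallel line field has a parallel unit section on the ball. A parallel plane field gives the parallel vector field $e\x e'$, where $(e,e')$ is an oriented orthonormal basis. This excludes $k=1,2,5,6$. If $k=3$, the $1$-form $\ast\omega^3(e,e',e'',\cdot)$ formed from an oriented orthonormal basis of $U$ is parallel. It must vanish, which means that $U$ is associative. Two possibilities remain, and we evaluate them with \eqref{eq:T7}, \eqref{eq:comm} and \eqref{eq:c}.
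\begin{itemize}
\item $k=7$. Then $c=A$ and $sT^c=2A\,\omega^3$, and
\[
Q_7(0,e_5)=\big(0,\,-3A^2(2/s+1)\,e_6\big).
\]
\item $U=\mathrm{span}(e_5,e_6,e_7)$. Then $c=-3A$ and $sT^c=A(\omega^3+3e_{567})$, and
\[
Q_7(0,e_5)=\big(0,\,9A^2(2/s+1)\,e_6\big).
\]
\end{itemize}
In both cases Lemma \ref{lem:con}(1) gives $s=-2$, that is, $B=-7$. So $T^c$ is as in (2) or (3), and $\Psi$ is a section of $0\oplus U$.

\subsection{Construction of solutions}
Let $B=-7$. If $T^c=-A\,\omega^3$, then both $\nabla^0_X$ and $\nabla^g_X-\frac{3A}{4}X$ send $(0,Z)$ to $(0,\nabla^c_XZ-A\,X\x Z)$. This follows from \eqref{eq:L7} and from $(X\hk\omega^3)(0,Z)=(-3\la X,Z\ra,-X\x Z)$. It settles case (2) in both directions.

If $T^c=-\frac A2(\omega^3+3\,\mathrm{vol}_E)$, then $E$ is an eigenbundle of $\tau$ and hence parallel. By \eqref{eq:L7}, $\nabla^0$ preserves $0\oplus E$ and induces the connection in (3) on it. It remains to show that this metric connection is flat.

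Any orthonormal pair in $E$ is the pair $(e_5,e_6)$ of an adapted frame. Identifying $Z$ with $(0,Z)$, we have the following equalities of $2$-forms:
\[
\la Q(\cdot,\cdot)e_5,e_6\ra=3A\,(e_7\hk T^c)+9A^2e_{56}=-\tfrac32A^2(e_{12}+e_{34}-2e_{56}).
\]
This form belongs to $\g_2$ and preserves $E$. By pair symmetry the same is true of $\la R^c(\cdot,\cdot)e_5,e_6\ra$. For $X,Y\in E^\perp$, \eqref{eq:bianchi} gives
\[
\la R^c(X,Y)e_5,e_6\ra=\sigma^{T^c}(X,Y,e_5,e_6)=\tfrac14A^2(4+1+1)\,(e_{12}+e_{34})(X,Y).
\]
The sum of the two forms is therefore an element of $\g_2$ that vanishes on $E^\perp$. Since $E$ is spanned by cross products of vectors in $E^\perp$, the sum is zero. This proves Theorem \ref{thm:7}.\qed

\section{Structures with non-parallel torsion}\label{sec:7}\noindent
We now assume only that the characteristic connection exists.

\begin{thm}\label{thm:np}
Let $n\in\{6,7\}$ and $A\neq0$.
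\begin{enumerate}
\item If $B=1$ and $M^n$ is compact, the $\nabla^0$-parallel spinor fields are exactly the $\nabla^c$-parallel sections of $\Sigma^0$.
\item For every $B\neq1$ there is a compact $M^n$ with $T^c\neq0$ carrying a $\nabla^0$-parallel spinor field that is not a section of $\Sigma^0$.
\end{enumerate}
\end{thm}
\begin{proof}[Proof of \textup{(1)}]
Let $\Psi=(u,Z)$ be a solution. The quadratic map $\eta$ is $\nabla^c$-parallel, so $\nabla^c_X\eta(\Psi)=-D_\Psi X$. For $s=0$ the trace of $D_\Psi$ is $4A|Z|^2$ if $n=6$ and $6A|Z|^2$ if $n=7$. Skew torsion does not affect the divergence of a vector field. Integration gives $Z=0$, and then $\nabla^c\Psi=\nabla^0\Psi=0$.
\end{proof}
We prove (2) by three constructions. The first two use familiar generalized Killing spinors (cf.~\cite{MS14,FK00}), whose parameters we adjust to $A$ and $B$.

\subsection{Twistor spaces}
Let $a,b\in\R$ with $b\neq0$. We construct a compact $M^6$ with an $\SU(3)$-structure $(J',\x)$, an orthogonal splitting $TM=H\oplus V$ into subbundles of complex rank $2$ and $1$, and a connection $\bar\nabla$ preserving all of these. For $X,Y\in H$ and $v,v'\in V$ its torsion will be
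\begin{equation}\label{eq:tw}
\bar T(X,Y)=-2a\,X\x Y,\qquad \bar T(v,X)=-(a+b)\,v\x X,\qquad\bar T(v,v')=0 .
\end{equation}
If $a+b=0$, take the Iwasawa manifold with bracket $[X,Y]=2a\,X\x Y$, and declare invariant vector fields parallel.

Otherwise let $P$ be the oriented frame bundle of a compact oriented $4$-manifold of constant curvature $K=4a(a+b)$, and put $M=P/\U(2)$. In the model $\C^2\oplus\C$ we have $\so(4)=\un(2)\oplus\{v\x\cdot:v\in\C\}$. Write the Levi-Civita form accordingly as $\varpi+(a+b)\,\theta_V\x\cdot$. The soldering form and $\theta_V$ define a $\U(2)$-structure on $M$, with $\U(2)\subset\SU(3)$, and $\varpi$ defines $\bar\nabla$. The first structure equation gives the middle formula in \eqref{eq:tw}. The $\un(2)^\perp$-part of the second structure equation gives $(a+b)\bar T(X,Y)=-\frac K2\,X\x Y$ and $\bar T(v,v')=0$.

By \eqref{eq:tw}, $\nabla^g_X-\bar\nabla_X$ equals $a\,X\x\cdot$ for $X\in H$ and $b\,X\x\cdot$ for $X\in V$. So the $\bar\nabla$-parallel unit spinor $\Psi$ of the $\SU(3)$-structure satisfies $\nabla^g_X\Psi=aX\cdot\Psi$ and $\nabla^g_X\Psi=bX\cdot\Psi$ respectively.

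Define $J=J'$ on $H$ and $J=-J'$ on $V$. For $X\in H$ the map $X\x\cdot$ interchanges $H$ and $V$ and anticommutes with $J'$, so it commutes with $J$. Hence $J$ has a characteristic connection, with $T^c(X,Y)=-2b\,X\x Y$ for all $X,Y\in TM$. In particular $\frac14(X\hk T^c)\cdot\Psi=-b\,X\cdot\Psi$.

Conjugation by a unit vector of $V$ takes the K\"ahler form of $J'$ to that of $J$. So the bundle $\Sigma^0$ of $J$ is $V\cdot\Psi$, and $\Psi\perp\Sigma^0$. By \eqref{eq:S}, $S_X\Psi=X\cdot\Psi$ for $X\in H$ and $S_X\Psi=-2X\cdot\Psi$ for $X\in V$. Thus $\nabla^0\Psi=0$ is equivalent to
\[
a-Bb+A=0,\qquad(1-B)\,b=2A .
\]
For every $B\neq1$ this system has a solution with $b\neq0$. This proves (2) for $n=6$.

\subsection{Circle bundles}
We begin with a computation for $n=7$. Let $\xi$ be a unit vector field on a $\G_2$-manifold, and let $\bar\nabla$ be a connection preserving $\omega^3$ and $\xi$. Write $i$ for Clifford multiplication by $\xi$. Assume that on spinors of the form $\gamma\psi$ with $\gamma\in\C$,
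\begin{equation}\label{eq:ans}
\nabla^g_X-\bar\nabla_X=\kappa\,X\quad(X\perp\xi),\qquad\nabla^g_\xi-\bar\nabla_\xi=-\tfrac34\,it ,
\end{equation}
for a complex function $\kappa$ and a real function $t$.

Put $\Omega=\xi\hk\omega^3$. On these spinors $\Omega$ acts as $3i$, and $X\hk(\xi\wedge\Omega)$ acts as $X$ for $X\perp\xi$. There is an $\SU(3)$-invariant $3$-form $T_6$ on $\xi^\perp$ with $(X\hk T_6)\cdot\gamma\psi=-(t+4\kappa)\gamma\,X\cdot\psi$. The connection with torsion $t\,\xi\wedge\Omega+T_6$ makes $\psi$ parallel, so this form is $T^c$.

Let $\gamma$ be a function that is constant along $\xi^\perp$, and put $z=\operatorname{Im}\gamma$. We have $S_X(\gamma\psi)=-iz\,X\cdot\psi$ for $X\perp\xi$, and $S_\xi(\gamma\psi)=6z\,\psi$. Hence $\nabla^0(\gamma\psi)=0$ is equivalent to
\begin{equation}\label{eq:ode}
\kappa\,(\bar\gamma-B\gamma)=i\big(A+\tfrac12Bt\big)z,\qquad \xi(\gamma)+3ist\,\gamma+6Az=0 .
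\end{equation}

For $B\neq\pm1$ a solution is $\gamma=i$, with the real constants
\[
t=\frac{2A}{s},\qquad\kappa=-\frac{A+Bt/2}{1+B}.
\]
To realize these constants put $\varrho=2\kappa-t/2$. If $\varrho\neq0$, let $(Y,J,\Omega)$ be a compact K\"ahler--Einstein threefold with Einstein constant $12\kappa\varrho$, and let $M$ be the unit circle bundle of its canonical bundle. The tautological $(3,0)$-form $\Upsilon$ and a multiple $\xi$ of the connection form satisfy
\[
d\xi=-4\kappa\,\Omega,\qquad d\Upsilon=-3i\varrho\,\xi\wedge\Upsilon .
\]
If $\varrho=0$, the same equations hold on a circle bundle over a flat torus, with $\Upsilon$ constant.

Set $\omega^3=\xi\wedge\Omega+\operatorname{Re}\Upsilon$. Let $\bar\nabla$ be the pull-back of the Levi-Civita connection of the base, modified by $\bar\nabla_\xi X=-\varrho JX$ for basic $X$, and with $\bar\nabla\xi=0$. It preserves $\omega^3$. By O'Neill's formulas, $\nabla^g-\bar\nabla$ is the $2$-form $2\kappa\,JX\wedge\xi$ in a direction $X\perp\xi$, and $(\varrho-2\kappa)\,\Omega$ in the direction $\xi$. Lifting to spinors gives \eqref{eq:ans}. As $t\neq0$, we have $T^c\neq0$. This proves (2) for $n=7$ and $B\neq-1$.

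\subsection{Warped products}
On $\R\x T^6$ take $g=dr^2+\rho(r)^2g_0$ with $g_0$ flat, and $\xi=\partial_r$. Let $\chi$ be a unit spinor that is constant in the standard orthonormal frame, and define the $\G_2$-structure by $\psi=e^{i\theta(r)}\chi$. Let $\bar\nabla$ be the flat connection for which the standard frame, rotated on $\xi^\perp$ by $\exp(\frac23\theta\,\xi\x\cdot)$, is parallel. Then \eqref{eq:ans} holds with $\kappa=i\rho'/(2\rho)$ and $t=-4\theta'/3$.

For $B=-1$ choose
\[
\vartheta=9Ar,\qquad\rho=\exp\big(\tfrac19\cos^2\vartheta\big),\qquad\theta=-3Ar-\tfrac1{12}\sin2\vartheta,\qquad\gamma=\rho^3e^{i\vartheta}.
\]
Then $\kappa=-iA\sin\vartheta\cos\vartheta$ and $t=2A+4A\cos^2\vartheta$, and substitution shows that \eqref{eq:ode} holds. The functions $\rho$, $e^{i\theta}$ and $\gamma$ have period $2\pi/(3|A|)$, so the solution descends to $T^7$. This completes the proof of Theorem \ref{thm:np}.\qed

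\begin{rmk}
For $n=7$, compactness cannot be replaced by completeness in Theorem \ref{thm:np}(1). Indeed $\rho=1$, $\theta=3Ar/2$ and $\gamma=i-6Ar$ solve \eqref{eq:ode} for $B=1$ on $\R\x T^6$.
\end{rmk}

\section{Conclusions}\label{sec:8}\noindent
Table \ref{tab:1} records when the equation of special type with non-zero flux is rigid. By this we mean that its only non-zero solutions are $\nabla^c$-parallel sections of $\Sigma^0$, with $T=T^c$.

\begin{table}[ht]
\caption{Rigidity of $\nabla^0\Psi=0$ for $F=A\cdot F_0\neq0$ and $T=B\cdot T^c$.}\label{tab:1}
\begin{tabular}{|c||c|c|}
\hline
 & $\nabla^cT^c=0$ & all compact structures\\
\hline\hline
$n=6$ & rigid for every $B$ & rigid exactly for $B=1$\\
\hline
$n=7$ & rigid except for two families with $B=-7$ & rigid exactly for $B=1$\\
\hline
\end{tabular}
\end{table}

With parallel torsion, every solution is an eigenspinor of $F$, including the exceptional ones. The algebraic flux constraint $F\cdot\Psi=\kappa\Psi$ of \cite{Puh08} is therefore automatic. The solution on $T^7$ shows that this fails without parallel torsion.

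We have not treated other couplings $(p,q)$. The proof of Proposition \ref{prop:red} uses only that $\Lambda$ is parallel, so it applies to them as well. The algebra of Sections \ref{sec:5} and \ref{sec:6} would have to be redone, and the constructions in \cite{Puh08} show that more solutions occur.

\begin{thebibliography}{99}
\bibitem{ACFH15} I.~Agricola, S.~G.~Chiossi, T.~Friedrich, J.~H\"oll, \emph{Spinorial description of $\SU(3)$- and $\G_2$-manifolds}, J. Geom. Phys. \textbf{98} (2015), 535--555.
\bibitem{AD20} I.~Agricola, G.~Dileo, \emph{Generalizations of $3$-Sasakian manifolds and skew torsion}, Adv. Geom. \textbf{20} (2020), 331--374.
\bibitem{AF03} I.~Agricola, T.~Friedrich, \emph{Killing spinors in supergravity with $4$-fluxes}, Class. Quant. Grav. \textbf{20} (2003), 4707--4717.
\bibitem{Bes87} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.
\bibitem{CS04} R.~Cleyton, A.~Swann, \emph{Einstein metrics via intrinsic or parallel torsion}, Math. Z. \textbf{247} (2004), 513--528.
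\bibitem{Fri07} T.~Friedrich, \emph{$\G_2$-manifolds with parallel characteristic torsion}, Diff. Geom. Appl. \textbf{25} (2007), 632--648.
\bibitem{FI02} T.~Friedrich, S.~Ivanov, \emph{Parallel spinors and connections with skew-symmetric torsion in string theory}, Asian J. Math. \textbf{6} (2002), 303--336.
\bibitem{FKMS97} T.~Friedrich, I.~Kath, A.~Moroianu, U.~Semmelmann, \emph{On nearly parallel $\G_2$-structures}, J. Geom. Phys. \textbf{23} (1997), 259--286.
\bibitem{FK00} T.~Friedrich, E.~C.~Kim, \emph{The Einstein--Dirac equation on Riemannian spin manifolds}, J. Geom. Phys. \textbf{33} (2000), 128--172.
\bibitem{MS14} A.~Moroianu, U.~Semmelmann, \emph{Generalized Killing spinors on Einstein manifolds}, arXiv:1303.6179.
\bibitem{MS25} A.~Moroianu, U.~Semmelmann, \emph{$\G_2$-structures with parallel skew-symmetric torsion}, arXiv:2510.02899.
\bibitem{Puh08} C.~Puhle, \emph{The Killing spinor equation with higher order potentials}, arXiv:0707.2217.
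\bibitem{Sal89} S.~Salamon, \emph{Riemannian geometry and holonomy groups}, Pitman Research Notes in Mathematics 201, Longman, 1989.
\bibitem{Sch07} N.~Schoemann, \emph{Almost Hermitian structures with parallel torsion}, J. Geom. Phys. \textbf{57} (2007), 2187--2212.
\bibitem{Str86} A.~Strominger, \emph{Superstrings with torsion}, Nucl. Phys. B \textbf{274} (1986), 253--284.
\end{thebibliography}
\end{document}
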